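\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\diam}{diam}

\title{Tight Bounds on the Approximation Ratio of the $k$-Opt Algorithm for Metric TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-Opt algorithm shortens a traveling salesman tour by exchanging up to $k$ edges at a time. For \textsc{Metric TSP} and fixed $k$, Zhong determined its approximation ratio up to a factor of $O(\log n)$ in terms of an extremal function for graphs of high girth. We remove this factor. For every fixed $k$ the ratio is $\Theta(n/\ex^{-1}(n,2k))$, where $\ex^{-1}(n,2k)$ is the least number of vertices of a graph with $n$ edges and girth at least $2k$. No assumption on this function is needed, and the upper bound also holds for the parameterized Lin-Kernighan algorithm. The result is a special case of bounds that are uniform in $2\le k\le n$. For every fixed $\gamma>0$ and $k\ge(1+\gamma)\log n/\log\log n$ they show that the ratio is $\Theta(\log n/\log k)$, and that it equals $(1+o(1))\log n/\log(k\log n)$ if in addition $k=n^{o(1)}$. In particular, $k$-Opt has a constant approximation ratio if and only if $k=n^{\Omega(1)}$.
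\end{abstract}

{\small\textbf{keywords:} traveling salesman problem; $k$-Opt algorithm; Lin-Kernighan algorithm; approximation ratio; girth}

\section{Introduction}

In the traveling salesman problem (TSP) we are given $n$ vertices with pairwise distances and look for a shortest cycle through all of them. We consider the \textsc{Metric TSP}, in which the distances obey the triangle inequality. In practice large instances are usually attacked by local search. The basic method is the $k$-Opt algorithm, which keeps exchanging up to $k$ edges of a tour as long as the tour gets shorter. The Lin-Kernighan algorithm \cite{LK} refines it by searching for exchanges along alternating walks. We ask how far from optimal the final tour can be.

For $k=2$, Hougardy, Zaiser and Zhong \cite{HZZ} proved the tight bound $\sqrt{n/2}$. For larger $k$, Chandra, Karloff and Tovey \cite{CKT} turned graphs without short cycles into instances with ratio $\Omega(n^{1/(2k)})$. Zhong \cite{Zhong} showed that such graphs also govern the upper bound. Write $\ex(N,2k)$ for the maximum number of edges in a graph with $N$ vertices and girth at least $2k$, and $\ex^{-1}(n,2k)$ for the least $N$ with $\ex(N,2k)\ge n$. For fixed $k$ the bounds of \cite{Zhong} on the approximation ratio are, up to constant factors,
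\begin{equation}\label{eq:zhong}
\frac{n}{\ex^{-1}(n,2k)}\qquad\text{and}\qquad \sum_{j\,:\,2^j\le \ex^{-1}(n,2k)}\frac{\ex(2^j,2k)}{2^j}.
\end{equation}
If $\ex(N,2k)=\Theta(N^c)$ for some $c>1$, the sum is geometric and the two bounds agree. The upper bound is always $O(\sqrt[k]{n})$. This is tight for $k=3,4,6$, and for all fixed $k$ under the Erd\H{o}s girth conjecture $\ex(N,2k)=\Theta(N^{1+1/(k-1)})$ \cite{Erdos}. Without information on the growth of $\ex$, the two bounds in \eqref{eq:zhong} are only shown to agree up to a factor of $O(\log n)$.

Less is known when $k$ grows with $n$. A remark in \cite{Zhong} states the bound $O(k\sqrt[k]{n})$, which is at least of order $\log n$ for every $k$. The lower bound obtained from girth is a constant once $k\ge\log n$. For Euclidean instances in the plane, Brodowsky, Hougardy and Zhong \cite{BHZ} showed that the ratio is $\Theta(\log n/\log\log n)$, again for constant $k$.

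\medskip
\noindent\textbf{New results.}
Let $\alpha_k(n)$ be the approximation ratio of $k$-Opt for \textsc{Metric TSP} with $n$ vertices. We first close the gap in \eqref{eq:zhong}.

\begin{theorem}\label{thm:fixed}
For every fixed $k\ge2$,
\[
\alpha_k(n)=\Theta\left(\frac{n}{\ex^{-1}(n,2k)}\right).
\]
For $k\ge3$ the upper bound also holds for the $k$-Lin-Kernighan algorithm.
\end{theorem}

To treat all $k$ at once, let $D_k(n)$ be the largest value of $|E(G)|/|V(G)|$ over graphs $G$ with at most $n$ edges and girth at least $2k$. It is within a factor of $2$ of $n/\ex^{-1}(n,2k)$. Further, put
\[
L_k(n):=\frac{\log n}{\log(k\log n)}.
\]

\begin{theorem}\label{thm:all}
For every $0<\epsilon\le\frac14$ there is a constant $C_\epsilon$ such that for all $n\ge4$ and $2\le k\le n$,
\begin{align*}
\alpha_k(n)&\ge\max\left\{\tfrac13D_k(n),\ (1-\epsilon)L_k(n)-C_\epsilon\right\},\\
\alpha_k(n)&\le C_\epsilon\, D_{\lceil(1-\epsilon)k\rceil}(n)+(1+\epsilon)L_k(n).
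\end{align*}
\end{theorem}

The lower bound $\frac13D_k(n)$ is the one from \cite{CKT,Zhong}. For $\epsilon<1/k$ we have $\lceil(1-\epsilon)k\rceil=k$, and we recover the first part of Theorem~\ref{thm:fixed}. For large $k$ the girth term becomes negligible, and we obtain the ratio together with its leading constant.

\begin{corollary}\label{cor:large}
Fix $\gamma>0$ and let $(1+\gamma)\frac{\log n}{\log\log n}\le k\le n$. Then $\alpha_k(n)=\Theta\big(\frac{\log n}{\log k}\big)$. If moreover $k=n^{o(1)}$, then
\[
\alpha_k(n)=(1+o(1))\frac{\log n}{\log(k\log n)}.
\]
\end{corollary}

\begin{corollary}\label{cor:constant}
For $k=k(n)$, the ratio $\alpha_k(n)$ is bounded if and only if $k=n^{\Omega(1)}$.
\end{corollary}

For example, $k=\lceil\log n\rceil$ gives the ratio $(\frac12+o(1))\log n/\log\log n$. So the constant in the bound $O(\sqrt[k]{n})$ has to depend on $k$. This corrects a side remark in the introduction of the arXiv version of \cite{BHZ}, according to which $k=\Omega(\log n)$ gives a constant ratio. The theorems of that paper are not affected.

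Two questions remain open. We do not determine the function $\ex$ itself. Also, if $k$ is unbounded but below the range of Corollary~\ref{cor:large}, we do not show that our bounds agree up to an absolute constant.

\medskip
\noindent\textbf{Outline of the paper.}
After the preliminaries, Section~\ref{sec:outline} describes the ideas behind the upper bounds. Section~\ref{sec:lower} contains the lower bounds. In Section~\ref{sec:upper} we prove the upper bound needed for fixed $k$, and in Section~\ref{sec:large} we refine it for large $k$. Section~\ref{sec:compare} compares the bounds and derives the statements above.

\subsection{Preliminaries}

\subsubsection{TSP and the $k$-Opt Algorithm}

An instance consists of a set $V$ of at least three vertices and symmetric non-negative distances $c$ that satisfy the triangle inequality. The total length of an edge set $F$ is denoted by $c(F)$. A tour $T$ is \emph{$k$-optimal} if no shorter tour $T'$ satisfies $|T\setminus T'|\le k$. Since the initial tour is arbitrary, the possible outputs of $k$-Opt are exactly the $k$-optimal tours.

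We define $\alpha_k(n)$ as the supremum of $c(T)/c(T^*)$, where $T$ is a $k$-optimal tour and $T^*$ is an optimal tour of positive length in an instance with at most $n$ vertices. Requiring exactly $n$ vertices gives the same value \cite[Section~3]{Zhong}. Throughout, $n\ge4$ and $2\le k\le n$. We write $\log$ for the logarithm to base $2$. Constants hidden in $O_\epsilon(\cdot)$ depend only on $\epsilon$.

\subsubsection{Lin-Kernighan Algorithm}

An \emph{improving alternating cycle} of a tour $T$ is a cycle $C$ whose edges lie alternately inside and outside $T$, such that $T\triangle C$ is a shorter tour. The \emph{$k$-Lin-Kernighan algorithm} is the parameterized version defined in \cite[Section~1.1]{Zhong}; the original algorithm is the case $k=3$. We only need the following property.

\begin{lemma}[\cite{Zhong}]\label{lem:LK}
A tour returned by the $k$-Lin-Kernighan algorithm has no improving alternating cycle with at most $2k$ edges.
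\end{lemma}

\subsubsection{Graphs of High Girth}

We use two classical facts. A graph with average degree $\bar d\ge2$ and girth at least $2k$ has at least $2(\bar d-1)^{k-1}$ vertices \cite{AHL}. For every integer $\Delta\ge3$ there is a $\Delta$-regular graph with $2\Delta^{2k-1}$ vertices and girth at least $2k$ \cite[Chapter~III, Theorem~1.4$'$]{Bollobas}. Note also that $D_k(n)\ge\frac12$ and that $D_k(n)$ is non-increasing in $k$.

\begin{lemma}\label{lem:D}
We have
\[
\frac{n}{\ex^{-1}(n,2k)}\le D_k(n)\le\frac{2n}{\ex^{-1}(n,2k)}\qquad\text{and}\qquad \tfrac16\,n^{1/(2k)}\le D_k(n)\le n^{1/k}.
\]
\end{lemma}

\begin{proof}
The first inequality holds by definition. Let $G$ attain $D_k(n)$. Take $\lceil n/|E(G)|\rceil$ disjoint copies of $G$ and delete surplus edges. This gives a graph with $n$ edges, girth at least $2k$ and at most $2n/D_k(n)$ vertices, which proves the second inequality.

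If $\Delta:=\lfloor n^{1/(2k)}\rfloor\ge3$, the regular graph above has $\Delta^{2k}\le n$ edges, so $D_k(n)\ge\Delta/2\ge n^{1/(2k)}/6$. Otherwise use $D_k(n)\ge\frac12$. Finally, if $G$ has average degree $\bar d\ge2$, then $n\ge|E(G)|\ge(\bar d-1)^k\ge D_k(n)^k$. If $\bar d<2$, then $D_k(n)<1$.
\end{proof}

\section{Outline of the Analysis}\label{sec:outline}

Let the optimal tour have length $1$ and let $T$ be $k$-optimal. Zhong \cite{Zhong} groups the edges of $T$ by length. For edges of length about $\ell$ he clusters the vertices into small sets and shows that the edges between the clusters form, essentially, a graph of high girth. We keep this idea, and also his way of turning a short cycle into an improving move. Applied to each of the $O(\log n)$ scales separately, it leads to the sum in \eqref{eq:zhong}.

To avoid the sum, we show that the scales compete for a common budget. View the optimal tour as a curve, and let $H_r$ be the least total diameter of a cover of this curve by sets of diameter at most $r$. This quantity lies in $[0,1]$ and is non-increasing in $r$. If many clusters lie within distance $O(\ell)$ of each other, a single set covers them much more cheaply than small sets do. Hence $H_r$ drops as $r$ passes the scale $\ell$. We charge the edges in such crowded regions to the drop, and over all scales they cost $O(D_k(n))$ for fixed $k$. Elsewhere the cluster graph has bounded degree, so the remaining edges cost $O(1)$ per scale. For fixed $k$ this is negligible.

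Charging clusters of high degree to a decreasing potential is known from the theory of light spanners \cite{CW,BLW,LS}. The potential $H_r$ lets us do so without a hierarchy of clusters.

For large $k$ the cost of $O(1)$ per scale dominates and has to be reduced. We show that, apart from a set of small total length, each remaining edge runs close to an almost straight piece of the curve. There are two obstructions: the curve may bend, or a second strand may pass nearby. Each makes a potential drop. This case distinction follows the analyst's traveling salesman theorem of Jones \cite{Jones} and its metric versions \cite{Schul,DS}, although we use no result from there. Finally, $k$-optimality limits how these edges overlap along the curve. Those whose lengths lie in a range of ratio roughly $k\log n$ have total length at most $1+\epsilon$. There are about $L_k(n)$ such ranges.

\section{Lower Bound for Metric TSP}\label{sec:lower}

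We first record the known bound with a constant that does not depend on $k$.

\begin{theorem}[{\cite[Lemma~3.6]{CKT}}]\label{thm:CKT}
If there is a connected Eulerian graph with $N$ vertices, $M$ edges and girth at least $2k$, then $\alpha_k(M)\ge M/(2N)$.
\end{theorem}

\begin{corollary}[{cf.\ \cite[Section~3]{Zhong}}]\label{cor:lowerD}
We have $\alpha_k(n)\ge\frac13D_k(n)$.
\end{corollary}

\begin{proof}
As $\alpha_k(n)\ge1$, we may assume $D:=D_k(n)>3$. From a graph attaining $D$, remove cycles until a forest is left. Some component of the union of these cycles has at least $D-1$ edges per vertex, and it is Eulerian. Hence $\alpha_k(n)\ge(D-1)/2\ge D/3$.
\end{proof}

For the second bound we use layers that get finer geometrically, as in the Euclidean examples for constant $k$ in \cite{CKT,BHZ}.

\begin{definition}
Let $\beta\ge2k$ and $q\ge1$ be integers. For $1\le i\le q$ let $Z_i$ be the cycle on the vertices $(i,x)$, where the \emph{position} $x\in\mathbb R/\mathbb Z$ is a multiple of $\beta^{-i}$. Its edges join consecutive positions and have length $\beta^{-i}$. The graph $\Gamma$ arises by identifying all vertices $(i,0)$ to one vertex $o$ and adding, for all $i<q$ and $x\ne0$, a \emph{rung} of length $2k\beta^{-i-1}$ from $(i,x)$ to $(q,x)$.

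The instance has one vertex for each pair $(i,x)$, so $q$ of its vertices are located at $o$. Distances are measured in $\Gamma$. The tour $T$ runs through $Z_1,\dots,Z_q$ in turn and starts $Z_i$ at $(i,0)$.
\end{definition}

No edge of $\Gamma$ is shorter than the distance between the positions of its ends. Thus the edges of $T$ have the same lengths as the corresponding edges of the cycles $Z_i$, and $c(T)=q$. The closed walk that follows $Z_q$ and uses every rung twice visits all vertices. So the optimal tour has length at most $1+4kq/\beta$.

\begin{lemma}
The tour $T$ is $k$-optimal.
\end{lemma}

\begin{proof}
Consider a move that removes a set $R$ of at most $k$ edges, which we regard as edges of $\Gamma$. Replace each added edge by a shortest path in $\Gamma$, and let $P$ be the set of edges used an odd number of times. All degrees in $R\triangle P$ are even, so this set splits into edge-disjoint cycles. It suffices to prove $c(C)\ge2c(C\cap R)$ for every cycle $C$ of $\Gamma$ that meets $R$. Summing over the cycles then gives $c(P)\ge c(R)$.

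Let $i$ be minimal such that $C\cap R$ contains an edge of $Z_i$, and let $a$ be the number of such edges. Then
\[
c(C\cap R)\le a\beta^{-i}+k\beta^{-i-1},
\]
where the second term can be omitted if $i=q$. For a point of $\mathbb R/\mathbb Z$ that is not a position, count the edges of $C$ that pass over it. The parity of this number is the same for all such points, because $C$ crosses every cut an even number of times.

If the parity is odd, then $c(C)\ge1\ge2k/\beta\ge2c(C\cap R)$. If it is even, the edges of $C$ other than rungs have total length at least $2a\beta^{-i}$. This settles the case $i=q$. For $i<q$ note that $C\ne Z_i$. So a maximal subpath of $C$ in $Z_i$ has an end different from $o$, and there $C$ continues along a rung of length $2k\beta^{-i-1}$. Again $c(C)\ge2c(C\cap R)$.
\end{proof}

\begin{theorem}\label{thm:lowerL}
We have $\alpha_k(n)\ge(1-o(1))L_k(n)-1$ as $n\to\infty$, uniformly in $k$.
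\end{theorem}

\begin{proof}
Take $\beta=\lceil k\log n\rceil$ and $q=\lfloor\log(n/2)/\log\beta\rfloor$. Then $q\ge(1-o(1))L_k(n)-1$, and we may assume $q\ge1$. The instance has at most $2\beta^q\le n$ vertices. Its optimal tour has length at most $1+4kq/\beta\le1+4/\log\beta=1+o(1)$.
\end{proof}

\section{Upper Bound for Metric TSP}\label{sec:upper}

Fix an instance with at most $n$ vertices whose optimal tour has length $1$. Let $T$ be a $k$-optimal tour and fix an orientation of it. Let $0<\epsilon\le\frac14$ and put
\[
h:=\lceil(1-\epsilon)k\rceil\ge2,\qquad D:=D_h(n),\qquad\delta:=\epsilon/1000 .
\]
We also fix a number $0<\eta\le\delta$, to be chosen later. If $\epsilon\le1/k$, then in this section $T$ may instead be an output of the $k$-Lin-Kernighan algorithm.

\subsection{Construction of Improving Moves}

It is convenient to work with objects that may consist of several subtours.

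\begin{definition}
Give every vertex $v$ two \emph{ports} $v^-$ and $v^+$, both located at $v$. A \emph{pairing} $F$ is a perfect matching of the ports, and $c(F)$ is the total length of its pairs. The \emph{cycles} of $F$ are the components of the multigraph formed by $F$ and the edges $v^-v^+$ for $v\in V$. We regard $T$ as a pairing by identifying each edge $(u,v)\in T$ with the pair $u^+v^-$.
\end{definition}

A pairing $F$ with one cycle defines a tour. If $T$ is $k$-optimal and $|T\setminus F|\le k$, then $c(F)\ge c(T)$.

Let $aa'$ and $bb'$ be different pairs of $F$. To \emph{switch at $a$ and $b$} means to replace them by $ab$ and $a'b'$. By the triangle inequality this increases the length by at most $2c(a,b)$. If $a$ and $b$ lie on different cycles, the switch merges them. Now suppose that $F$ has one cycle and traverse it, so that every vertex gets an entry port and an exit port. If $a$ and $b$ are both entry ports or both exit ports, the switch is an ordinary 2-Opt exchange and leaves one cycle.

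We set aside some edges of $T$ so that subtours can be merged cheaply.

\begin{definition}
Put $w(e):=\eta c(e)$ for $e\in T$ and $w(e):=c(e)$ for all other edges. Let $S$ be a minimum spanning tree of the complete graph on $V$ with respect to $w$. The edges of $T\cap S$ are \emph{reserved}, and the other edges of $T$ are \emph{free}.
\end{definition}

Since $w(S)\le1$, the reserved edges have total length at most $1/\eta$.

\begin{lemma}\label{lem:patch}
Let $F$ be a pairing with at most $s+1$ cycles such that all edges of $T\setminus F$ are free. Then there is a pairing $F'$ with one cycle such that
\[
|T\setminus F'|\le|T\setminus F|+2s\qquad\text{and}\qquad c(F')\le c(F)+2\eta\,c(T\setminus F).
\]
\end{lemma}

\begin{proof}
As $T$ is connected, some set $Q\subseteq T\setminus F$ forms a spanning tree on the cycles of $F$. We have $|Q|\le s$. Take $e\in Q$. The two components of $Q-e$ split the cycles into two groups. The path in $S$ between the ends of $e$ contains an edge $xy$ that joins the two groups. Both ends of a reserved edge lie on the same cycle, so $xy\notin T$. By the minimality of $S$,
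\[
c(x,y)=w(xy)\le w(e)=\eta c(e).
\]
Switch at $x^+$ and $y^+$. This costs at most $2\eta c(e)$ and removes at most two pairs of $T$. Afterwards $Q-e$ is a spanning tree on the new cycles, and both ends of each reserved edge still lie on a common cycle. Repeat until $Q$ is empty.
\end{proof}

The next lemma extends the exchange argument of \cite[Section~4.2]{Zhong}, which corresponds to the case $s=0$ of the proof. Positive values of $s$ are what allows $\delta$ to be independent of $k$.

\begin{lemma}\label{lem:exchange}
Let $\lambda>0$ and $1\le t<h$. There is no cyclic sequence $e_1,\dots,e_{2t}$ of vertex-disjoint free edges with lengths in $[(1-\delta)\lambda,\lambda]$ such that the heads of $e_i$ and $e_{i+1}$ for odd $i$, and their tails for even $i$, are at distance at most $12\delta\lambda$.
\end{lemma}

\begin{proof}
Suppose that there is such a sequence, and put $s:=\lceil\epsilon t/3\rceil-1$. Then $0\le s\le t-1$. Since $t<(1-\epsilon)k$, we have $3s<\epsilon t<k-t$, and so
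\begin{equation}\label{eq:budget}
t+1+3s\le k.
\end{equation}

Remove the pairs $e_1,\dots,e_{2t}$ from $T$, and pair their head ports and their tail ports as in the statement. Call the $2t$ new pairs \emph{short} and the resulting pairing $F$. The removal leaves $2t$ paths, each with one end port of either sign. A short pair joins ports of equal sign. So every cycle of $F$ contains at least two of the paths, and $F$ has at most $t$ cycles.

To \emph{restore} an edge $(u,v)\in T\setminus F$ means to switch at $u^+$ and $v^-$. This brings the edge back, costs at most $2\lambda$, and removes no pair of $T$ and at most two short pairs. We restore $t-1-s$ edges one after another, chosen as follows.
\begin{itemize}
\item If $F$ has several cycles, we choose an edge of $T$ that joins two of them. The number of cycles decreases.
\item If $F$ has one cycle, we traverse it and call a vertex $v$ \emph{forward} if its entry port is $v^-$, and \emph{backward} otherwise. Fewer than $t$ edges have been restored, so $F$ still contains a short pair. Such a pair joins a forward and a backward vertex. Hence some edge $(u,v)\in T$ also joins a forward and a backward vertex. Then $u^+$ and $v^-$ are both entry ports or both exit ports. In particular they are not paired, and restoring $(u,v)$ leaves one cycle.
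\end{itemize}
In the end $F$ has at most $s+1$ cycles and $|T\setminus F|\le t+1+s$. By Lemma~\ref{lem:patch} and \eqref{eq:budget} we obtain a pairing $F'$ with one cycle and $|T\setminus F'|\le k$. It satisfies
\begin{align*}
c(F')-c(T)&\le-2t(1-\delta)\lambda+24t\delta\lambda+2(t-1-s)\lambda+4t\eta\lambda\\
&\le\big(30\delta t-2(s+1)\big)\lambda\le\big(30\delta-\tfrac23\epsilon\big)t\lambda<0 .
\end{align*}
This is impossible if $T$ is $k$-optimal.

It remains to consider the Lin-Kernighan case. Here $\epsilon\le1/k$, so $s=0$ and $F'=F$. Initially $T\triangle F$ is a single alternating cycle on $4t$ ports, which belong to distinct vertices. Each restoration replaces three consecutive pairs of this cycle by one. So in the end we have a cycle with $2t+2$ edges, where $4\le2t+2\le2k$. Its new edges differ from its removed edges because it is a cycle. They differ from the other edges of $T$ because $F$ is a tour. Thus it is an improving alternating cycle, contrary to Lemma~\ref{lem:LK}.
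\end{proof}

\subsection{The Girth of the Auxiliary Graphs}

Let $J:=\lceil\log n\rceil$. For $1\le j\le J$ let $T_j$ be the set of free edges $e$ with $2^{-j-1}<c(e)\le2^{-j}$. Every edge has length at most $\frac12$, and the edges of length at most $2^{-J-1}$ contribute at most $\frac12$ to $c(T)$. Therefore
\begin{equation}\label{eq:split}
c(T)\le\frac12+\frac1\eta+\sum_{j=1}^Jc(T_j).
\end{equation}

Whenever a scale $j$ is fixed, we write $\ell:=2^{-j}$ and $\rho:=\delta\ell$. Let $N_j\subseteq V$ be a maximal set of vertices with pairwise distances greater than $3\rho$. Assign to every vertex a \emph{center} in $N_j$ at distance at most $3\rho$.

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item[(a)] For $z,z'\in N_j$, at most $3/\delta$ edges of $T_j$ have a tail with center $z$ and a head with center $z'$.
\item[(b)] For $W\subseteq N_j$, at most $6D|W|/\delta$ edges of $T_j$ have the centers of both ends in $W$.
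\end{enumerate}
\end{lemma}

\begin{proof}
Cover $(\ell/2,\ell]$ by at most $1/\delta$ intervals $[(1-\delta)\lambda,\lambda]$ with $\ell/2<\lambda\le\ell$, and split $T$ into three matchings. This divides $T_j$ into at most $3/\delta$ classes.

For one class, form a bipartite multigraph on two copies of $N_j$. Each edge of the class joins the center of its tail in the first copy to the center of its head in the second. Two vertices with the same center are at distance at most $6\rho\le12\delta\lambda$. By Lemma~\ref{lem:exchange} the multigraph has no cycle of length $2t$ with $1\le t<h$. So it is simple, which gives (a), and it has girth at least $2h$. It has at most $n$ edges. Hence the two copies of $W$ span at most $2D|W|$ edges, which gives (b).
\end{proof}

\subsection{The Potential}

Realize every edge $e$ of the complete graph as a segment of length $c(e)$. Parameterize the optimal tour by arc length over $[0,1]$, starting at a vertex. For $x,y\in[0,1]$ let $d(x,y)$ be the shortest path distance between the corresponding points. We identify each vertex with its parameter. Then $d$ is a pseudometric that extends $c$, with $d(x,y)\le|x-y|$ and $d(0,1)=0$.

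Diameters and closed balls $B(x,r)\subseteq[0,1]$ refer to $d$, whereas $|I|$ is the ordinary length of an interval $I$. Sets are \emph{$r$-separated} if points from different sets always have distance greater than $r$.

\begin{definition}
For $A\subseteq[0,1]$ and $r>0$, let $H_r(A)$ be the infimum of $\sum_i\diam U_i$ over all finite covers of $A$ by sets $U_i\subseteq[0,1]$ of diameter at most $r$. We write $H_r:=H_r([0,1])$.
\end{definition}

This is the one-dimensional Hausdorff content at scale $r$. It is monotone in $A$ and non-increasing in $r$, and $0\le H_r\le1$.

\begin{lemma}\label{lem:content}
The following holds for every pseudometric $d$ on $[0,1]$ with $d(x,y)\le|x-y|$.
\begin{enumerate}
\item[(a)] If $A$ contains the interval between $x$ and $y$, then $H_r(A)\ge d(x,y)$.
\item[(b)] If $A_1,\dots,A_p$ are $r$-separated, then $H_r(\bigcup_iA_i)\ge\sum_iH_r(A_i)$.
\item[(c)] If moreover $r'\ge r$ and $\diam A_i+2r\le r'$ for all $i$, then
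\[
H_r-H_{r'}\ge\sum_i\big(H_r(A_i)-\diam A_i-2r\big).
\]
\item[(d)] For $0<a<b$ we have $\sum_{j=1}^J\big(H_{a2^{-j}}-H_{b2^{-j}}\big)\le\lceil\log(b/a)\rceil$.
\end{enumerate}
\end{lemma}

\begin{proof}
The continuous map $d(x,\cdot)$ does not increase diameters, and the image of $A$ contains $[0,d(x,y)]$. This proves (a). A set of diameter at most $r$ meets at most one $A_i$, which proves (b).

For (c), take a cover of $[0,1]$ by sets of diameter at most $r$. The sets that meet $A_i$ have total diameter at least $H_r(A_i)$. Their union has diameter at most $\diam A_i+2r\le r'$. Replace them by this union, simultaneously for all $i$.

For (d), let $i=\lceil\log(b/a)\rceil$. The $j$th term is at most $H_{a2^{-j}}-H_{a2^{i-j}}$. The sum of these terms splits into $i$ telescoping sums, each at most $1$.
\end{proof}

Suppose that $T_j\ne\emptyset$. Then every $z\in N_j$ has distance more than $\ell/4>\rho$ from some vertex. Following the curve from $z$ until the distance first equals $\rho$, we get $H_\rho(B(z,\rho))\ge\rho$ from Lemma~\ref{lem:content}(a). These balls are $\rho$-separated. Hence
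\begin{equation}\label{eq:balls}
H_\rho\Big(\bigcup_{z\in W}B(z,\rho)\Big)\ge\rho|W|\quad\text{for all }W\subseteq N_j,
\end{equation}
and in particular $|N_j|\le1/\rho$.

\subsection{Bound on the Length of $T$}

\begin{definition}
Let $K:=106/\delta$. A point $z\in N_j$ is \emph{crowded} if $B(z,12\ell)$ contains at least $K$ points of $N_j$. An edge of $T_j$ is \emph{dense} if the center of its tail is crowded, and \emph{sparse} otherwise.
\end{definition}

\begin{lemma}\label{lem:dense}
The dense edges of all scales together have total length at most $12D\delta^{-2}\lceil\log(53/\delta)\rceil$.
\end{lemma}

\begin{proof}
Fix $j$ with $T_j\neq\emptyset$. Choose a maximal set $\{z_1,\dots,z_p\}$ of crowded points with pairwise distances greater than $24\ell$. Let $W$ consist of the points of $N_j$ within distance $26\ell$ of some $z_i$. Both centers of a dense edge lie in $W$, since they are at distance at most $\ell+6\rho\le2\ell$ from each other.

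Partition $W$ into $W_1,\dots,W_p$ by assigning each point to a nearest $z_i$. Then $W_i$ contains $N_j\cap B(z_i,12\ell)$, so $\rho|W_i|\ge106\ell$. The sets $A_i:=\bigcup_{z\in W_i}B(z,\rho)$ are $\rho$-separated and satisfy $\diam A_i+2\rho\le53\ell$. By Lemma~\ref{lem:content}(c) and \eqref{eq:balls},
\[
H_\rho-H_{53\ell}\ge\sum_{i=1}^p\big(\rho|W_i|-53\ell\big)\ge\frac{\rho|W|}2 .
\]
By Lemma~\ref{lem:count}(b), the dense edges of $T_j$ therefore have total length at most
\[
\frac{6D|W|}{\delta}\,\ell\le\frac{12D}{\delta^2}\big(H_{\delta\ell}-H_{53\ell}\big).
\]
Now sum over $j$ and apply Lemma~\ref{lem:content}(d).
\end{proof}

\begin{lemma}\label{lem:sparse}
\begin{enumerate}
\item[(a)] The sparse edges of $T_j$ have total length at most $3K/\delta^2$.
\item[(b)] Every ball of radius $5\ell$ contains the tails of at most $3K^2/\delta$ sparse edges of $T_j$.
\end{enumerate}
\end{lemma}

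\begin{proof}
(a) There are at most $1/\rho$ choices for the center of the tail of a sparse edge, and then at most $K$ choices for the center of its head. By Lemma~\ref{lem:count}(a) there are at most $3K/(\delta\rho)$ sparse edges, each of length at most $\ell$.

(b) Let $z$ be the center of one of these tails. All centers of the edges in question are within distance $11\ell+6\rho\le12\ell$ of $z$. As $z$ is not crowded, there are at most $K$ of them. Apply Lemma~\ref{lem:count}(a) again.
\end{proof}

\begin{theorem}\label{thm:upper}
With absolute implied constants,
\[
\alpha_k(n)=O\big(\epsilon^{-2}\log(1/\epsilon)\,D_{\lceil(1-\epsilon)k\rceil}(n)+\epsilon^{-3}\log n\big).
\]
In particular, the $k$-Opt algorithm and, for $k\ge3$, the $k$-Lin-Kernighan algorithm have approximation ratio
\begin{equation}\label{eq:explicit}
O\big(k^2\log k\cdot D_k(n)+k^3\log n\big).
\end{equation}
\end{theorem}

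\begin{proof}
Take $\eta=\delta$ and combine \eqref{eq:split} with Lemmas~\ref{lem:dense} and \ref{lem:sparse}(a). For the second statement take $\epsilon=1/(2k)$, so that $h=k$.
\end{proof}

\section{Upper Bound for Large $k$}\label{sec:large}

We keep the notation of Section~\ref{sec:upper}, with $T$ a $k$-optimal tour. Our aim is a better bound on the sparse edges. Let $m:=\lfloor k/3\rfloor$, and let $\Lambda$ be a further parameter with $0<\Lambda\le\delta m$. At scale $j$ we write $r:=\eta\ell$.

\subsection{Regular Vertices}

We need a second potential, which detects bends of the curve. For $x,y\in[0,1]$ let $\hat d(x,y)$ be the $d$-diameter of the interval between $x$ and $y$. This is a pseudometric with $d(x,y)\le\hat d(x,y)\le|x-y|$. The $\hat d$-diameter of a set equals the $d$-diameter of the smallest closed interval containing it. Let $\hat H_r$ be the content with respect to $\hat d$. Lemma~\ref{lem:content} applies to it.

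Let $u$ be a vertex with $d(u,0)>2\ell$. Move from $u$ in both directions along $[0,1]$ until the distance from $u$ first equals $2\ell$. This happens because $d(u,1)=d(u,0)$. Denote the resulting interval by $P_u$. It is contained in $B(u,2\ell)$.

\begin{definition}
A vertex $u$ is \emph{regular} at scale $j$ if all of the following hold, and \emph{irregular} otherwise:
\begin{enumerate}
\item[(R1)] $d(u,0)>2\ell$,
\item[(R2)] $|P_u|\le\Lambda\ell$,
\item[(R3)] $H_r(B(u,2\ell))\le4\ell+3r$,
\item[(R4)] $\hat H_r(P_u)\le\diam P_u+3r$.
\end{enumerate}
An edge of $T_j$ is \emph{flat} if its tail is regular at scale $j$.
\end{definition}

\begin{lemma}\label{lem:irregular}
The sparse edges that are not flat have total length
\[
O_\epsilon\big(\eta^{-1}\log(1/\eta)+J/\Lambda\big).
\]
\end{lemma}

\begin{proof}
Let $Y_j$ be a maximal set of vertices that are irregular at scale $j$ and have pairwise distances greater than $5\ell$. The balls $B(u,2\ell)$ with $u\in Y_j$ are $r$-separated with respect to $d$, and hence with respect to $\hat d$.

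At most one vertex of $Y_j$ violates (R1). Of the others, at most $1/(\Lambda\ell)$ violate (R2), because the intervals $P_u$ are disjoint. By Lemma~\ref{lem:content}(c), applied to the balls, at most $(H_r-H_{5\ell})/r$ violate (R3). By the same lemma for $\hat d$, applied to the intervals $P_u$, at most $(\hat H_r-\hat H_{5\ell})/r$ violate (R4). Lemma~\ref{lem:content}(d) now gives
\[
\sum_{j=1}^J2^{-j}|Y_j|\le1+\frac J\Lambda+\frac2\eta\lceil\log(5/\eta)\rceil .
\]
The tail of an edge of $T_j$ that is not flat lies within distance $5\ell$ of $Y_j$. So the claim follows from Lemma~\ref{lem:sparse}(b).
\end{proof}

Near a regular vertex the whole instance is close to one almost straight strand.

\begin{lemma}\label{lem:regular}
Let $u$ be regular at scale $j$.
\begin{enumerate}
\item[(a)] For all $x_1\le x_2\le x_3\le x_4$ in $P_u$,
\[
d(x_1,x_2)+d(x_2,x_3)+d(x_3,x_4)\le d(x_1,x_4)+12r.
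\]
\item[(b)] For every $v\in B(u,\ell)$ there is a point $v'\in P_u$ with $d(v,v')\le20r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P_u=[a,b]$ and $\Delta:=\diam P_u$.

(a) Take a finite cover of $P_u$ by sets of $\hat d$-diameter at most $r$. Without increasing any diameter, we can replace the sets by closed intervals and shrink these to a subdivision of $P_u$. Each additional subdivision point increases the sum of the diameters by at most $r$. With the triangle inequality and (R4) we get, for all $a=y_0\le y_1\le\dots\le y_p=b$,
\begin{equation}\label{eq:polygon}
\sum_{i=1}^pd(y_{i-1},y_i)\le\hat H_r(P_u)+(p-1)r\le\Delta+(p+2)r .
\end{equation}
First let $p=3$ and choose $y_1,y_2$ with $d(y_1,y_2)=\Delta$. Then $d(a,y_1)+d(y_2,b)\le5r$, so $\Delta\le d(a,b)+5r$. Now apply \eqref{eq:polygon} to $a,x_1,\dots,x_4,b$. The right-hand side is
\[
\Delta+7r\le d(a,b)+12r\le d(a,x_1)+d(x_1,x_4)+d(x_4,b)+12r,
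\]
and (a) follows.

(b) Let $P^-$ be the interval that starts at $a$ and runs towards $u$ until the distance from $u$ first equals $7r$. Define $P^+$ in the same way, starting at $b$. By Lemma~\ref{lem:content}(a), $H_r(P^\pm)\ge2\ell-7r$. For $x\in P^-$ and $y\in P^+$, part (a) gives $d(x,y)\ge d(x,u)+d(u,y)-12r\ge2r$.

Suppose that $v$ has distance more than $20r$ from $P_u$. Let $Q$ be the interval that starts at $v$ and runs towards $u$ until the distance from $v$ first equals $18r$. Then $H_r(Q)\ge18r$. The sets $P^-$, $P^+$ and $Q$ are $r$-separated and lie in $B(u,2\ell)$. Hence $H_r(B(u,2\ell))\ge4\ell+4r$, contradicting (R3).
\end{proof}

\subsection{Packing the Flat Edges}

For a flat edge $e=(u,v)\in T_j$, choose $v'$ as in Lemma~\ref{lem:regular}(b) and let $I_e\subseteq P_u$ be the interval between $u$ and $v'$. Since $\ell<2c(e)$, we have
\begin{equation}\label{eq:flat1}
|I_e|\le2\Lambda c(e)\qquad\text{and}\qquad d(u,v')\ge(1-40\eta)c(e).
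\end{equation}
If $u,x,y,v'$ lie in this order on $I_e$, then Lemma~\ref{lem:regular} gives
\begin{equation}\label{eq:flat2}
d(u,x)+d(x,y)+d(y,v)\le d(u,v')+32r\le(1+104\eta)c(e).
\end{equation}
For a closed interval $I$ that meets $I_e$, let $x$ and $y$ be the ends of $I\cap I_e$ and define
\[
g(e,I):=d(x,y)-106\eta c(e).
\]

\begin{lemma}\label{lem:pack}
Let $I\subseteq[0,1]$ be a closed interval, and let $R$ be a set of at most $m$ flat edges whose intervals meet $I$. Then $\sum_{e\in R}g(e,I)\le|I|$.
\end{lemma}

\begin{proof}
We may assume $R\ne\emptyset$. For $e=(u_e,v_e)\in R$ let $x_e,y_e$ be the ends of $I\cap I_e$, ordered as in \eqref{eq:flat2}. Sort these $2|R|$ points along $I$, with multiplicity. Match the first with the second, the third with the fourth, and so on. This matching has length at most $|I|$. Replacing $x_e$ by $u_e^+$ and $y_e$ by $v_e^-$, we obtain a matching $M$ of the ports of $R$. By \eqref{eq:flat2},
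\[
c(M)\le|I|+\sum_{e\in R}\big((1+104\eta)c(e)-d(x_e,y_e)\big).
\]
The pairing $(T\setminus R)\cup M$ has at most $|R|$ cycles, and the edges of $R$ are free. Lemma~\ref{lem:patch} turns it into a tour that omits at most $3|R|\le k$ edges of $T$. As $T$ is $k$-optimal,
\[
0\le c(M)-c(R)+2\eta c(R)\le|I|-\sum_{e\in R}g(e,I).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:window}
For every $\lambda>0$, the flat edges $e$ with
\begin{equation}\label{eq:window}
\frac{\lambda}{\delta m}\le c(e)\le\frac{\delta\lambda}{\Lambda\eta}
\end{equation}
have total length at most $1+\epsilon$.
\end{lemma}

\begin{proof}
Cut $[0,1]$ into closed pieces at the multiples of $\lambda$, and consider a piece $I$. Fewer than $m$ flat edges satisfy $g(e,I)>\lambda/m$, since $m$ such edges would violate Lemma~\ref{lem:pack}. Applying that lemma to these edges, we see that
\begin{equation}\label{eq:piece}
\sum_e\Big(g(e,I)-\frac\lambda m\Big)\le|I|
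\end{equation}
for every set of flat edges whose intervals meet $I$, whatever its size.

Now let $e$ satisfy \eqref{eq:window}. At most $|I_e|/\lambda+2$ pieces share more than a point with $I_e$, and they cover $I_e$. Sum over these pieces. By \eqref{eq:flat1} and the triangle inequality,
\begin{align*}
\sum_I\Big(g(e,I)-\frac\lambda m\Big)&\ge(1-40\eta)c(e)-\Big(\frac{2\Lambda c(e)}\lambda+2\Big)\Big(106\eta c(e)+\frac\lambda m\Big)\\
&=c(e)\Big(1-252\eta-\frac{2\Lambda}m-\frac{212\Lambda\eta c(e)}\lambda-\frac{2\lambda}{mc(e)}\Big)\\
&\ge(1-468\delta)c(e)\ge\frac{c(e)}{1+\epsilon}.
\end{align*}
Sum this over $e$ and use \eqref{eq:piece}. The claim follows because the pieces have total length $1$.
\end{proof}

\subsection{Bound on the Length of $T$}

\begin{theorem}\label{thm:upperL}
We have $\alpha_k(n)\le O_\epsilon\big(D_{\lceil(1-\epsilon)k\rceil}(n)\big)+(1+8\epsilon)L_k(n)$.
\end{theorem}

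\begin{proof}
If $k\le\sqrt{\log n}$, then $D\ge\frac162^{\sqrt{\log n}/2}=\Omega(\log n)$ by Lemma~\ref{lem:D}, and Theorem~\ref{thm:upper} suffices. So let $k>\sqrt{\log n}$. Since $c(T)\le n/2$ and $D\ge\frac12$, we may assume that $n$, and hence $k$, is large in terms of $\epsilon$.

Write $X:=k\log n$ and $L:=L_k(n)=\log n/\log X$. Then $X\le k^3$, $L\ge\frac12$ and $kL=X/\log X$. Choose
\[
\Lambda:=k^\epsilon\le\delta m\qquad\text{and}\qquad\eta:=\delta(2L)^{-(1-\epsilon)}\le\delta .
\]
The two bounds in \eqref{eq:window} differ by the factor
\[
\omega:=\frac{\delta^2m}{\Lambda\eta}\ge\frac\delta4(kL)^{1-\epsilon}=X^{1-\epsilon-o(1)}.
\]
The lengths of all flat edges lie in $(2^{-J-1},\frac12]$, which is covered by $\lceil J/\log\omega\rceil$ ranges of the form \eqref{eq:window}. For large $n$, Lemma~\ref{lem:window} thus bounds the total length of the flat edges by
\[
(1+\epsilon)\Big(1+\frac L{1-2\epsilon}\Big)\le2+(1+6\epsilon)L .
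\]
By \eqref{eq:split} and Lemmas~\ref{lem:dense} and \ref{lem:irregular}, all other edges of $T$ have total length
\[
O_\epsilon\big(D+\eta^{-1}\log(1/\eta)+J/\Lambda\big).
\]
Here $\eta^{-1}\log(1/\eta)=O_\epsilon(L^{1-\epsilon/2})$ and $J/\Lambda\le6L\log k/k^\epsilon=o(L)$. So these edges contribute at most $O_\epsilon(D)+2\epsilon L$.
\end{proof}

\section{Comparing the Lower and Upper Bound}\label{sec:compare}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
For fixed $k$, Lemma~\ref{lem:D} gives $\log n=O(D_k(n))$. So the upper bound \eqref{eq:explicit} is $O(D_k(n))$, which matches Corollary~\ref{cor:lowerD}. By Lemma~\ref{lem:D}, $D_k(n)=\Theta(n/\ex^{-1}(n,2k))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The lower bounds are Corollary~\ref{cor:lowerD} and Theorem~\ref{thm:lowerL}; small values of $n$ are absorbed in $C_\epsilon$. For the upper bound apply Theorem~\ref{thm:upperL} with $\epsilon/8$ in place of $\epsilon$, and use that $D_k(n)$ is non-increasing in $k$.
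\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:large}]
Let $\epsilon\le\frac14$ be small enough that $(1+\gamma)(1-\epsilon)>1$. By Lemma~\ref{lem:D},
\[
D_{\lceil(1-\epsilon)k\rceil}(n)\le n^{1/((1-\epsilon)k)}.
\]
If $k\le\log n$, this is at most $(\log n)^{1/((1+\gamma)(1-\epsilon))}$, whereas $L_k(n)\ge\log n/(2\log\log n)$. If $k>\log n$, it is at most $3$. In both cases Theorem~\ref{thm:all} gives
\[
(1-\epsilon)L_k(n)-O_\epsilon(1)\le\alpha_k(n)\le(1+\epsilon+o(1))L_k(n)+O_\epsilon(1).
\]
In the given range $L_k(n)=\Theta(\log n/\log k)$. Since $\alpha_k(n)\ge1$ and $L_k(n)\ge\frac12$, the first statement follows. If $k=n^{o(1)}$, then $L_k(n)\to\infty$. As $\epsilon$ can be arbitrarily small, the second statement follows too.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:constant}]
If $\alpha_k(n)$ is bounded, then so is $L_k(n)$ by Theorem~\ref{thm:lowerL}, and this means $k=n^{\Omega(1)}$. The converse is contained in Corollary~\ref{cor:large}.
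\end{proof}

\begin{remark}
For fixed $k$ and any $c>1$, Theorem~\ref{thm:fixed} shows that $\alpha_k(n)=\Omega(n^{1-1/c})$ if and only if $\ex(N,2k)=\Omega(N^c)$, and likewise with $O$ in place of $\Omega$. So the implications proved in \cite{Zhong} are equivalences. In particular, $\alpha_k(n)=\Theta(\sqrt[k]{n})$ holds exactly for those $k$ for which the girth conjecture is true.
\end{remark}

\begin{remark}
For $k=o(\log n/\log\log n)$, both $k$ and $\log n$ are $D_k(n)^{o(1)}$ by Lemma~\ref{lem:D}. Hence \eqref{eq:explicit} gives $\alpha_k(n)=D_k(n)^{1+o(1)}$ in this range. The dependence on $k$ in \eqref{eq:explicit} is worse than in the bound $O(k\sqrt[k]{n})$ remarked in \cite{Zhong}, but it involves $D_k(n)$ in place of $\sqrt[k]{n}$. We do not know whether $\alpha_k(n)=\Theta(D_k(n)+L_k(n))$ holds for all $k$ with absolute constants.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AHL}
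N.~Alon, S.~Hoory and N.~Linial.
The Moore bound for irregular graphs.
\emph{Graphs and Combinatorics}, 18:53--57, 2002.

\bibitem{Bollobas}
B.~Bollob\'as.
\emph{Extremal Graph Theory}.
Dover, 2004.

\bibitem{BLW}
G.~Borradaile, H.~Le and C.~Wulff-Nilsen.
Minor-free graphs have light spanners.
In \emph{Proceedings of FOCS}, 2017.

\bibitem{BHZ}
U.~A. Brodowsky, S.~Hougardy and X.~Zhong.
The approximation ratio of the $k$-Opt heuristic for the Euclidean traveling salesman problem.
\emph{SIAM Journal on Computing}, 52, 2023. arXiv:2109.00069.

\bibitem{CKT}
B.~Chandra, H.~Karloff and C.~Tovey.
New results on the old $k$-opt algorithm for the traveling salesman problem.
\emph{SIAM Journal on Computing}, 28:1998--2029, 1999.

\bibitem{CW}
S.~Chechik and C.~Wulff-Nilsen.
Near-optimal light spanners.
In \emph{Proceedings of SODA}, 2016.

\bibitem{DS}
G.~C. David and R.~Schul.
A sharp necessary condition for rectifiable curves in metric spaces.
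arXiv:1902.04030, 2019.

\bibitem{Erdos}
P.~Erd\H{o}s.
Extremal problems in graph theory.
In \emph{Theory of Graphs and its Applications}, pages 29--36, 1964.

\bibitem{HZZ}
S.~Hougardy, F.~Zaiser and X.~Zhong.
The approximation ratio of the 2-Opt heuristic for the metric traveling salesman problem.
\emph{Operations Research Letters}, 48:401--404, 2020.

\bibitem{Jones}
P.~W. Jones.
Rectifiable sets and the traveling salesman problem.
\emph{Inventiones Mathematicae}, 102:1--15, 1990.

\bibitem{LS}
H.~Le and S.~Solomon.
A unified framework of light spanners II: Fine-grained optimality.
arXiv:2111.13748, 2021.

\bibitem{LK}
S.~Lin and B.~W. Kernighan.
An effective heuristic algorithm for the traveling-salesman problem.
\emph{Operations Research}, 21:498--516, 1973.

\bibitem{Schul}
R.~Schul.
Ahlfors-regular curves in metric spaces.
arXiv:math/0605454, 2006.

\bibitem{Zhong}
X.~Zhong.
On the approximation ratio of the $k$-Opt and Lin-Kernighan algorithm.
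arXiv:1909.12755. Extended abstract in \emph{Proceedings of ESA 2020}, LIPIcs 173, 83:1--83:13.

\end{thebibliography}

\end{document}
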